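# The slope conjecture for all Montesinos knots and their iterated cables and connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motegi and Takata proved the slope conjecture for the knots obtained from the unknot by cabling and connected sum. We prove it for all knots obtained from arbitrary Montesinos knots by these operations, with no restriction on the tangles or the cabling parameters. Two results lead to this. For every knot, the slopes of the minimal recurrence of the colored Jones polynomial do not change at $q=1$. For every Montesinos knot, the roots of the specialized recurrence lie, up to sign, on the $A$-polynomial curve.

## 1. Introduction

Let $J_K(N)$ be the colored Jones polynomial of a knot $K$ for the $N$-dimensional representation. The unknot has value $[N]=(q^{N/2}-q^{-N/2})/(q^{1/2}-q^{-1/2})$, and raising the framing by one multiplies the invariant by $q^{-(N^2-1)/4}$.

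The maximal degree of $J_K(N)$ is eventually a quadratic quasi-polynomial [G2]. The cluster points of $4\deg J_K(N)/N^2$ form the set $js(K)$ of Jones slopes. Let $bs(K)$ be the set of finite boundary slopes of $K$. Garoufalidis's **slope conjecture** [G1] asserts that $js(K)\subset bs(K)$, and likewise for the mirror image.

### Previous results

The conjecture is known for torus knots [G1], adequate knots [FKP], 2-fusion knots [GV] and several other families. The results closest to ours are the following.

* **Sums and cables.** Motegi and Takata [MT] proved closure under connected sum and deduced the conjecture for graph knots. Baker, Motegi and Takata [BMT] proved the strong slope conjecture for graph knots. The cabling theorems of [KT, BMT] need hypotheses on the period, the linear term and the signs of the leading coefficients. These hypotheses fail for some knots.
* **Montesinos knots.** After work on three-tangle families [LV1, LYL], the most general result is due to Garoufalidis, Lee and van der Veen [GLV]. For non-adequate knots it assumes that the number of tangles is odd and that an integer attached to each tangle is odd. Otherwise an arithmetic progression of colors must be excluded, because leading terms can cancel. Lee and van der Veen [LV2] computed the effect of this cancellation for a family of three-strand pretzel knots.

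### New results

A *Montesinos knot* is a knot that is the numerator closure of a sum of rational tangles with finite fractions.

**Theorem A.** *The slope conjecture holds for every knot in the smallest class that contains the unknot and all Montesinos knots and is closed under cabling and connected sum.*

We avoid the cancellation problem by working with recurrences. Put $v=q^{1/4}$, $h=v-1$ and $\mathbb K=\mathbb C(v,M)$. Let $\mathcal G$ be the space of sequences in $\mathbb C(v)$, modulo those that are eventually zero. It is a $\mathbb K$-vector space, with $M$ acting by $q^{N/2}$. The shift $(Lf)(N)=f(N+1)$ is semilinear for the automorphism $\sigma:M\mapsto q^{1/2}M$.

If $f\in\mathcal G$ satisfies a recurrence, let $P_f=\sum a_iL^i$ be its monic minimal recurrence. Write $P_K=P_{J_K}$, which exists by [GL1]. By *roots* we mean roots of $P_f$ as a commutative polynomial. Let $ns(f)$ be the multiset of $M$-degrees of the roots. Its elements are the numbers $s$ for which $\max_i(\deg_Ma_i+is)$ is attained at least twice. Write $ns(K)=ns(J_K)$.

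Let $\mathcal O_0\subset\mathbb K$ be the valuation ring of $h$. A bar denotes reduction modulo $h$.

**Theorem B.** *For every knot $K$, the coefficients of $P_K$ lie in $\mathcal O_0$, the constant coefficient is a unit, and the roots of $\bar P_K$ have degree multiset $ns(K)$.*

Let $\Bbbk=\overline{\mathbb C(M)}$, and let $\mu,\ell$ be the meridian and longitude. Call $\lambda\in\Bbbk$ *peripheral* if there is a representation of the knot group in $SL_2(\Bbbk)$ in which $\mu^{-1}$ and $\ell$ have eigenvalues $M$ and $\pm\lambda$ on a common eigenvector.

**Theorem C.** *If $K$ is a Montesinos knot, every root of $\bar P_K$ is peripheral.*

Theorem B implies that any knot satisfying the AJ conjecture satisfies the slope conjecture (Lemma 2.2). The link between the two conjectures in [G3] used an additional "goodness" hypothesis. Theorem C is, up to sign, one inclusion in the AJ conjecture. That inclusion fails for some satellite knots [LLS].

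We do not determine which boundary slopes are Jones slopes, and we make no claim about the strong slope conjecture. The use of skein modules at $q=1$ to study recurrences follows Lê [Le].

## 2. Theorem A follows from Theorems B and C

We use the slope decomposition of difference modules [Ke, Ch. 14]. Let $V$ be a finite-dimensional space over a complete non-archimedean field. Let $L$ be a bijection of $V$ that is semilinear for an isometric automorphism of the field. Then $V=\bigoplus_rV_r$, where $V_r$ is $L$-stable and has a norm satisfying $\|Lu\|=r\|u\|$. If $V$ is generated by one vector, the numbers $r$ are the absolute values of the roots of its minimal recurrence.

In particular, no new values of $r$ occur in subquotients or extensions. They multiply in tensor products, and replacing $L$ by $L^D$ replaces $r$ by $r^D$.

**Lemma 2.1.** *Let $K_{p,r}$ be the $(p,r)$-cable of $K$, with $r\ge2$. As sets,*
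$$js(K)\subset ns(K),\qquad ns(K_1\#K_2)\subset ns(K_1)+ns(K_2),\qquad ns(K_{p,r})\subset\{pr\}\cup r^2ns(K).$$

*Proof.* The first inclusion is essentially in [G2]. Suppose that $\deg J_K(N)=sN^2/4+bN+c$ for large $N$ in a residue class modulo $D$. Let $\sum b_iL^{Di}$ be the minimal recurrence in $L^D$. On this class, its $i$-th term has degree
$$\deg J_K(N)+\tfrac N2(\deg_Mb_i+Dsi)+O(1).$$
The terms sum to zero, so the maximum of $\deg_Mb_i+Dsi$ is attained at least twice. Thus $Ds\in D\,ns(K)$.

The second inclusion follows from $J_{K_1\#K_2}=J_{K_1}J_{K_2}/[N]$.

For the third, write $J_{K_{p,r}}(N)=q^{pr(N^2-1)/4}S(N)$. The cabling formula [KT] gives
$$S(N+1)-S(N-1)=q^{-prN^2/4}\bigl(M^{-p}J_K(rN+1)-M^pJ_K(rN-1)\bigr).$$
Substituting $q^{\pm1/2}M^r$ for $M$ in the recurrence in $L^r$ shows that $ns(J_K(rN\pm1))\subset r^2ns(K)$. Also $ns(q^{aN^2/4})=\{a\}$. Hence $ns(S)\subset\{0\}\cup(r^2ns(K)-pr)$. ∎

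**Lemma 2.2.** *If every root of $\bar P_K$ is peripheral, then $js(K)\subset ns(K)\subset bs(K)$.*

*Proof.* By Theorem B, each $s\in ns(K)$ is the degree of a peripheral root $\lambda$. The curve of eigenvalues $(M,\pm\lambda)$ then has an ideal point at which $\mu^a\ell^b$ has bounded trace exactly when $a/b=s$. Such a slope is a boundary slope [CCGLS]. ∎

*Proof of Theorem A.* The inclusion $ns\subset bs$ holds for the unknot. It holds for Montesinos knots by Theorem C and Lemma 2.2. For nontrivial knots,
$$bs(K_1)+bs(K_2)\subset bs(K_1\#K_2),\qquad \{pr\}\cup r^2bs(K)\subset bs(K_{p,r})$$
by [MT, §§2–3]. A cable of the unknot is either trivial or a torus knot with boundary slopes $0$ and $pr$.

By Lemma 2.1, both operations therefore preserve the inclusion $ns\subset bs$. Finally, the class in Theorem A is closed under mirror images. ∎

## 3. Proof of Theorem B

For $0\le\tau\le1$, let $|\cdot|_\tau$ be the Gauss norm on $\mathbb K=\mathbb C(h,M)$ that is trivial on $\mathbb C$ and has $|h|=e^{-\tau}$ and $|M|=e^{1-\tau}$. Then $|v|=1$, and $\sigma$ is an isometry. These norms interpolate between the $M$-degree and the $h$-adic valuation. We show that the slopes lie in a finite set independent of $\tau$, and then use continuity.

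**Step 1: a generating function.** Put $f_\pm(a)=(q;q)_a^{\pm1}$ for $a\ge0$, and $f_\pm(a)=0$ for $a<0$. The $R$-matrix state sum (see [GL1]) has the form
$$J_K(N)=\sum_{n_1,\dots,n_d\in\mathbb Z}F(n),\qquad F(n)=(-1)^{c(n)}v^{Q(n)}\prod_jf_{\epsilon_j}(\alpha_j(n)).$$
Here $n=(n_0,\dots,n_d)$ with $n_0=N$. The functions $c,\alpha_j$ are affine and $Q$ is quadratic, all with integer coefficients. The sum is finite for each $N$. Inequalities on the summation variables are imposed by factors $f_+f_-$.

Let $Z_i=q^{n_i/2}$, so that $Z_0=M$, and set
$$G(N)=\sum F(n)\,t_1^{n_1}\cdots t_d^{n_d}.$$
For $i\ge1$, multiplying the summand by $Z_i$ amounts to the substitution $t_i\mapsto q^{1/2}t_i$. We denote this substitution by $Z_i$ too.

The function $F$ is holonomic [GL2]. This means that words of length at most $m$ in the shifts and the $Z_i$, applied to $F$, span a space of dimension $O(m^{d+1})$. So for each $Z\in\{L,Z_1,\dots,Z_d\}$, some nonzero polynomial in $Z$, $M$ and the shifts of $n_1,\dots,n_d$ kills $F$. Consequently the germs $L^iZ^aG$, with $i\in\mathbb Z$ and $a\in\mathbb Z^d$, span a finite-dimensional space $V$ over $\mathbb K(t)$.

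Extend $|\cdot|_\tau$ to the Gauss norm on $\mathbb K(t)$ in the variables $t_i-1$, with $|t_i-1|=\varepsilon\in(0,1]$.

**Step 2: there is a finite set $\Sigma$, independent of $\tau<1$ and $\varepsilon$, such that every root of $P_G$ has absolute value $|M|^s$ for some $s\in\Sigma$.**

Let $r$ be the absolute value of a root. Projection to the summand $V_r$ of the completion of $V$ gives a seminorm on $V$ with $\|Lu\|=r\|u\|$ and $\|G\|\ne0$. Put $\varphi(a)=\log\|Z^aG\|$.

We have $\varphi(a)\le C(1+|a|)$ for some $C$. Indeed, a polynomial $g$ satisfies
$$\varepsilon^{\deg_tg}\,|g|_{\varepsilon=1}\le|g|\le|g|_{\varepsilon=1},$$
and the norm with $\varepsilon=1$ is invariant under the substitutions $Z^a$. So the matrices of the $Z_i^{\pm1}$ in a basis of $V$ stay uniformly bounded under these substitutions. The matrix of $Z^a$ is a product of $O(|a|)$ such matrices.

For $\delta>0$, let $a^*$ maximize $\varphi(a)-\delta|a|^2$. Then $\delta|a^*|$ is bounded as $\delta\to0$, and
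$$\varphi(a^*+b)\le\varphi(a^*)+2\delta a^*\cdot b+\delta|b|^2\qquad(b\in\mathbb Z^d).\tag{1}$$
Pass to a sequence $\delta\to0$ along which $2\delta a^*$ converges to $(x_1,\dots,x_d)$. Put $x_0=\log|M|>0$, and give $Z_i$ the weight $x_i$.

Let $\alpha_j^0$ be the linear part of $\alpha_j$. Let $U\subset\mathbb R^{d+1}$ be the common kernel of those $\alpha_j^0$ that vanish at $x$. This is a rational subspace containing $x$.

For $b\ge0$ put $\Pi=\prod_{i=1}^b(1-q^{a+i})$. Then $\Pi f_\pm(a+b)=\Pi^{1\pm1}f_\pm(a)$ for every integer $a$. Hence for $u\in U\cap2\mathbb Z^{d+1}$ there is an identity
$$B(n+u)F(n+u)=C(n)F(n),$$
valid for all $n$. Here $B$ and $C$ are monomials in $v,Z_0,\dots,Z_d$ multiplied by factors $1-q^{\alpha_j(n)+i}$ with $\alpha_j^0(u)\neq0$.

For these $j$ we have $\alpha_j^0(x)\ne0$. So $B$ and $C$ have unique monomials $Z^\beta$ and $Z^\gamma$ of largest weight, and their coefficients have norm one. Counting factors gives $x\cdot(\gamma-\beta)=\mathcal B(x,u)$, where
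$$\mathcal B(x',u)=Q_0(x',u)+2\sum_{\alpha^0_j(x)>0}\epsilon_j\,\alpha_j^0(x')\,\alpha_j^0(u)$$
and $Q_0$ is the polarization of the quadratic part of $Q$.

Multiplying the identity by $Z^a\prod t_i^{n_i}$ and summing gives
$$r^{u_0}\|Z^aBG\|=\|Z^aCG\|\qquad(a\in\mathbb Z^d).$$
Choose $a$ so that $Z^aZ^\gamma=M^{\gamma_0}Z^{a^*}$. By (1), this term strictly dominates the right side when $\delta$ is small. Bounding the left side by (1) and letting $\delta\to0$ gives $u_0\log r\ge x\cdot(\gamma-\beta)$. Exchanging the roles of $B$ and $C$ gives the opposite inequality. By linearity,
$$u_0\log r=\mathcal B(x,u)\qquad(u\in U).$$

The subspace $U$ and the symmetric form $\mathcal B$ depend only on the signs of the numbers $\alpha_j^0(x)$. If $(x,r)$ and $(x',r')$ give the same signs, then
$$x_0'\log r=\mathcal B(x,x')=x_0\log r'.$$
So each sign pattern allows only one value of $\log r/x_0$. This proves Step 2. The last argument is modeled on Hatcher's proof that a knot has finitely many boundary slopes [H].

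**Step 3: specializing $t$.** Substitute $t_i=1+\theta c_i$ with generic $c_i\in\mathbb C$ and $|\theta|=\varepsilon$. This does not change the norms of the coefficients of $P_G$. By Step 2 these norms are bounded as $\varepsilon\to0$, so the coefficients are regular at $\theta=0$.

Setting $\theta=0$ gives a monic recurrence for $J_K$. The norms of its coefficients are the limits of the previous norms as $\varepsilon\to0$. Its roots therefore have absolute values $|M|_\tau^s$ with $s\in\Sigma$. The same holds for its right factor $P_K$.

**Step 4: varying $\tau$.** The absolute values of the roots of $P_K$ depend continuously on $\tau\in[0,1]$. Since $\Sigma$ is finite, they equal $|M|_\tau^s$, with $s$ running through $ns(K)$, for all $\tau$.

At $\tau=1$ they all equal one. So the coefficients $a_i$ lie in $\mathcal O_0$, and $a_0$ is a unit. As $\tau\to1$, the ratio $\log|a_i|_\tau/\log|M|_\tau$ tends to $\deg_M\bar a_i$, with the convention $\deg0=-\infty$. Hence the roots of $\bar P_K$ have degrees $ns(K)$. ∎

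## 4. One rational tangle

We use Kauffman bracket skein theory with $A=-v^{-1}$; see [KL] for the twist and theta coefficients. Modulo $h$, a link becomes the product of the negatives of the trace functions of its components [Bu].

### 4.1. The skein module

Let $T$ be a rational tangle with fraction $p/d$ in lowest terms, $d\ge1$. It has two ends on the left and two on the right. Its exterior $H$ is a pair of pants times an interval. The skein module of $H$ is a polynomial ring in the two meridians and a curve $z$ [Pr]. The curve $z$ lies on the boundary sphere and meets the disc separating the strands twice.

We use three more curves on the boundary sphere:

* $x$ surrounds the two left ends;
* $y$ surrounds the two upper ends;
* $y'$ becomes $y$ when $T$ is changed to $T+1$ by adding a crossing on the right.

They meet the separating disc in $2d$, $2|p|$ and $2|p+d|$ points. As operators on the skein module, they therefore raise $z$-degree by at most $d$, $|p|$ and $|p+d|$.

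Color the strands by the $N$-dimensional representation $V_N$. Each meridian acts by $-m$, where $m=M+M^{-1}$. We therefore work with $\mathcal V=\mathcal O_0[z]$.

Modulo $h$, the three curves act by polynomials $\bar x,\bar y,\bar y'$ in $z$ and $m^2$. At $m=0$ the characters are binary dihedral. In the double branched cover of $T$, which is a solid torus, the lifts of $z,x,y,y'$ wind $1,d,|p|,|p+d|$ times. So at $m=0$, up to signs,
$$z=\zeta+\zeta^{-1},\quad \bar x=\zeta^d+\zeta^{-d},\quad \bar y=\zeta^p+\zeta^{-p},\quad \bar y'=\zeta^{p+d}+\zeta^{-p-d}.\tag{2}$$
In particular $\bar x$ has degree exactly $d$. Thus $x$ raises degree by $d$ with unit leading coefficient, and $\mathcal V$ is free over $\mathcal O_0[x]$ with basis $1,z,\dots,z^{d-1}$.

A skein $t\in\mathcal V$ defines an endomorphism of $V_N\otimes V_N=\bigoplus V_{2j}$, where $j=\frac12,\frac32,\dots,N-\frac12$. Let $t(N,j)$ be its eigenvalue on $V_{2j}$, and put $t(N,-j)=t(N,j)$. All functions are considered for large $N$ and half-odd integers $|j|<N$. The curve $x$ acts by $-X-X^{-1}$, where $X=q^j$.

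This evaluation is injective. Indeed, a braid carries $(T,z)$ to the zero tangle with the curve $x$, and there $x$ takes $N$ distinct values.

Put
$$\mathcal R=\mathcal O_0[X^{\pm1}],\qquad \mathcal W=\mathcal R\otimes_{\mathcal O_0[x]}\mathcal V=\mathcal V\oplus(X-X^{-1})\mathcal V.$$
The two summands are even and odd for the reflection $\iota:j\mapsto-j$. So $\mathcal W$ also embeds in the space of functions. Over $\Bbbk$, its reduction modulo $h$ is the coordinate ring of the curve
$$C_T=\{(z,X):\bar x(z)=-X-X^{-1}\}.$$

### 4.2. Shifting $j$ and $N$

Let $Y$ be the shift $j\mapsto j+1$. With $\tilde X=q^{1/2}X$, put
$$w=(\tilde X-1)(M^2+M^{-2}-\tilde X-\tilde X^{-1}),\qquad\omega=\frac w{\tilde X+1}.$$
For $|j|<N$, the function $w$ vanishes exactly at $j=-\frac12$ and $j=N-\frac12$. Let $w_-,\omega_-$ be these functions evaluated at $j-1$. Put
$$G_+=\omega(Y-1),\qquad G_-=\omega_-(Y^{-1}-1),\qquad y_0=-q^{1/2}-q^{-1/2}.$$
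On even functions, $G_-=-\iota G_+$. On $\mathcal V$ we have the $q$-Racah difference equation
$$(X-X^{-1})(y-y_0)=G_++G_-.\tag{3}$$

Here is a short verification. The eigenvector of $y$ with eigenvalue $y_n=-q^{n+1/2}-q^{-n-1/2}$, for $0\le n<N$, is a polynomial of degree $n$ in $x$. These polynomials are orthogonal for the weights $[2j]$, $j>0$. The operator $(G_++G_-)/(X-X^{-1})$ is self-adjoint for the same weights, and it sends $x^n$ to $(y_n-y_0)x^n$ plus lower terms. So it equals $y-y_0$.

Fix the sign convention for fractions so that the tangle $1$ has eigenvalue $\pm(-1)^{j-1/2}q^{(j^2-1/4)/2-(N^2-1)/4}$, with the first sign independent of $j$. Conjugating by this function replaces $Y$ by $-\tilde XY$ and $y$ by $y'$. Combining (3) with its conjugate gives
$$G_+=-q^{-1/2}\Bigl(y'-y_0+\frac{w(X)-w(X^{-1})}{X-X^{-1}}\Bigr)-X^{-1}(y-y_0).\tag{4}$$
Thus $G_\pm\mathcal V\subset\mathcal W$, and the operators $wY$ and $w_-Y^{-1}$ preserve $\mathcal W$.

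Next put
$$\beta=q^{1/2}M^2+q^{-1/2}M^{-2}-X-X^{-1}.$$
Inserting a cup between the two strands and projecting gives a map $V_N^{\otimes2}\to V_{N+1}^{\otimes2}$. A cap gives a map back. Their composite acts on $V_{2j}$ by a ratio of theta graphs, namely $-\beta/(M-M^{-1})^2$.

It follows that $-\beta\,t(N+1,j)/(M-M^{-1})^2$ is the value of the following diagram. Start with $t$ colored by $N$, and add a thin parallel copy of each strand, colored by $2$. Insert the projector of $V_N\otimes V_2$ onto $V_{N+1}$ at all four ends. Then join the two thin ends on the left, and join the two on the right.

The projector equals
$$\frac{q^{1/2}\mathsf m-M^{-1}}{M-M^{-1}},$$
where $\mathsf m$ is the left-handed full turn of the thin strand around the thick one. Hence $\beta L$ preserves $\mathcal V$. It applies $\sigma$ to the coefficients of a polynomial in $z$, and then adds a fixed $\mathcal O_0$-combination of links in a collar of $\partial H$.

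Thus $Y$ and $L$ are commuting semilinear operators on $\mathcal W\otimes\operatorname{Frac}\mathcal R$. Modulo $h$ they are multiplications by rational functions $\bar Y$ and $\bar L$ on $C_T$.

### 4.3. The meaning of $\bar Y$ and $\bar L$

Let $a,b$ be the meridians at the left ends, and $a',b'$ those at the right ends. Take them left-handed with respect to the rightward direction, and order them so that $g=ab=a'b'$ represents $x$. They generate $\pi_1H$. All representations below give them trace $m$. The pair $(a,b)$ is reducible exactly when $\operatorname{tr}g\in\{2,m^2-2\}$.

If $g=\operatorname{diag}(X,X^{-1})$ with $X\ne\pm1,M^{\pm2}$, the trace conditions force
$$a=\begin{pmatrix}\frac{mX}{1+X}&u\\ \Omega/u&\frac m{1+X}\end{pmatrix},\qquad \Omega=\frac{m^2-2-X-X^{-1}}{2+X+X^{-1}}=\frac{\bar\omega}{X-X^{-1}}.\tag{5}$$
The matrix $a'$ has the same form with a parameter $u'$. The matrices $b,b'$ have parameters $-u/X$ and $-u'/X$.

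Put $D=\bar y+2$ and $D'=\bar y'+2$. Equation (3) and its conjugate give
$$D=\Omega(\bar Y+\bar Y^{-1}-2),\qquad D'=\Omega\bigl(-X\bar Y-(X\bar Y)^{-1}-2\bigr).\tag{6}$$
On the other hand, (5) gives $D=2-\operatorname{tr}(a^{-1}a')=\Omega(u'/u+u/u'-2)$, and adding a crossing multiplies $u'$ by $-X^{\pm1}$. Hence $\bar Y=(u'/u)^{\pm1}$, with a sign independent of $T$. We determine this sign below.

Modulo $h$, the four projectors become the spectral projections onto $M$-eigenvectors $e_a,e_b,e_{a'},e_{b'}$. The thin strands with these projectors define a map $\Theta$ on $\Bbbk^2\otimes\Bbbk^2$. Write $\Theta(e_a\otimes e_b)=\kappa\,e_{a'}\otimes e_{b'}$. A cap is the determinant. Dividing the diagram of §4.2 by the same diagram for the zero tangle gives
$$\bar L=\pm\kappa\,\frac{\det(e_{a'},e_{b'})}{\det(e_a,e_b)}\tag{7}$$
for every representation with $X\ne M^{\pm2}$.

In the form (5), normalize the eigenvectors to have first coordinate $1$. Then (7) reads $\bar L=\pm\kappa u/u'$.

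Call a point of $C_T$ over $X=M^2$ *neutral* if $\bar Y$ has a finite nonzero value there. At a neutral point, the matrices (5) with $u=1$ become upper triangular, and all four eigenvectors become $(1,0)$. So $\kappa$ tends to its value $\kappa_{\rm ab}$ for the diagonal representation $a=b=a'=b'$.

For $T=1$ the point over $X=M^2$ has $\bar L=\pm M^{-1}$, $\bar Y=-M^2$ and $\kappa_{\rm ab}=\pm M^{\pm1}$. This excludes $\bar Y=u/u'$. Therefore
$$\bar Y=u'/u,\qquad\text{and}\qquad\bar L\bar Y=\pm\kappa_{\rm ab}\ \text{ at a neutral point.}\tag{8}$$

### 4.4. Three lemmas

Give $X^nz^i$, for $0\le i<d$, the degree $n+i/d$. Use this degree on $\mathcal W\otimes_{\mathcal R}\mathcal O_0((X^{-1}))$.

**Lemma 4.1.** *The operator $Y$ raises degree by at most $p/d$, and $Y^{-1}$ raises it by at most $-p/d$.*

*Proof.* Adding a crossing increases $\rho=p/d$ by one and multiplies $Y$ by $-\tilde X$. So we may assume $-1\le\rho\le0$. It suffices to check the basis elements $z^i\in\mathcal V$.

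The functions $\omega,\omega_-$ have degree one and unit leading coefficients. In $\omega Y=G_++\omega$, the degree-one term of $\omega$ cancels that of the fraction in (4). Hence $\omega Y$ raises degree by at most $\max(0,\,1+\rho,\,-\rho-1)=1+\rho$. By (3), $\omega_-Y^{-1}$ then raises degree by at most $1-\rho$. ∎

Fix an embedding of $\Bbbk$ in the field of Puiseux series in $\nu$ such that $M^2=-e^\nu$. Then $m^2=-\nu^2+O(\nu^4)$.

**Lemma 4.2.** *(a) A reducible character is not a critical point of $\bar x$.*

*(b) The roots of $\bar x(z)=2-m^2$ are simple. At each point of $C_T$ over $X=M^2$ there is $\epsilon\in\{-1,0,1\}$ such that $\Omega^{-\epsilon}\bar Y$ has a finite nonzero value $\eta$. Moreover,*
$$\eta=\eta_0\Bigl(1+\frac pd\,\nu+o(\nu)\Bigr),\qquad\eta_0\in\mathbb C^*.$$

*Proof.* The two reducible characters specialize at $m=0$ to $\zeta=\pm1$. There $d\bar x/dz=\pm d^2$ by (2). This proves (a).

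A root $z(\nu)$ in (b) tends to a root $z_0$ of $\bar x=2$ at $m=0$. Its parameter $\zeta_0$ satisfies $\zeta_0^{2d}=1$. Write $\zeta=\zeta_0e^\xi$. At $m=0$ we have $\Omega=-1$, so (2) and (6) give
$$\bar x=2\cosh d\xi,\qquad D=2-Y_0e^{p\xi}-Y_0^{-1}e^{-p\xi},\qquad Y_0=\pm\zeta_0^p.$$
The formula for $D'$ is the same with $p\xi$ replaced by $(p+d)\xi$. For $\nu\neq0$ these formulas hold with errors $O(\nu^2)$.

*Suppose $\zeta_0\ne\pm1$.* Since $\gcd(p,d)=1$, we have $Y_0\ne\pm1$. So $D\ne0$ at our point, while $\Omega=0$. By (6), along a branch of $C_T$ through the point, $\bar Y$ tends to $0$ or to $\infty$. Put $\epsilon=1$ or $\epsilon=-1$ accordingly. Then (6) gives
$$\eta=D^{-\epsilon},\qquad D'/D=e^{-\epsilon\nu}.$$
Put $\gamma=(Y_0+1)/(Y_0-1)\ne0$. Up to errors $O(\xi^2)+O(\nu^2)$,
$$\log D=\text{const}+\gamma p\,\xi,\qquad\log(D'/D)=\gamma d\,\xi.$$
Thus $\xi=-\epsilon\nu/(\gamma d)+O(\nu^2)$, which gives the expansion of $\eta$.

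The equation for $z$ is even in $\nu$. So $z(-\nu)$ is a second root tending to $z_0$, and it differs from $z(\nu)$. As $z_0$ is a double root at $m=0$, both roots are simple.

*Suppose $\zeta_0=\pm1$.* Then $z_0$ is a simple root, and so is $z(\nu)$. The reducible character tending to $z_0$ has $\bar x\in\{-2,2-m^2\}$, and this value tends to $2$. So that character is $z(\nu)$, and it is the character of $a=b=a'=b'$.

Therefore $D=D'=0$ at the point, and $Y_0=1$. Since $\Omega$ has a simple zero there, (6) gives $\epsilon=0$ and
$$\eta+\eta^{-1}-2=m^2\,\frac{\partial_zD}{\partial_z\bar x}=\frac{p^2}{d^2}\nu^2+O(\nu^4).$$
The same holds with $(\eta,p)$ replaced by $(e^\nu\eta,p+d)$. Together these two equations force $\log\eta=(p/d)\nu+o(\nu)$. ∎

We now localize. Put $\mathcal O=\Bbbk[[h]]$, and extend $\sigma$ to it as $\exp(2\log(1+h)\,M\partial_M)$.

The skein algebra of $\partial H$ is commutative modulo $h$. So, modulo any power of $h$, adding links in a collar of $\partial H$ acts on $\mathcal O[z]$ by a differential operator in $z$. Hence $x,y,y'$ and $\beta L$ extend continuously to each completion $\Bbbk[[h,z-z_0]]$.

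Fix $X_0\in\Bbbk^*$ and put $\hat{\mathcal R}=\Bbbk[[h,X-X_0]]$. For $P=(z_0,X_0)\in C_T$, define
$$\mathcal V_P=\Bbbk[[h,z-z_0]],\qquad\mathcal W_P=\hat{\mathcal R}\otimes_{\Bbbk[[h,\,x-\bar x(z_0)]]}\mathcal V_P.$$
The map $\hat{\mathcal R}\otimes_{\mathcal R}\mathcal W\to\bigoplus_P\mathcal W_P$ is an isomorphism modulo $h$. Both sides are complete and have no $h$-torsion, so it is an isomorphism. All our operators respect this decomposition. The rank of $\mathcal W_P$ is the ramification index of $\bar x$ at $z_0$.

**Lemma 4.3.** *Suppose that $X_0\in\{1,M^2\}$ and that $\mathcal W_P$ has rank one. Then $Y\mathcal W_P=w^\epsilon\mathcal W_P$, where $\epsilon=\operatorname{ord}_P\bar Y$. If $P$ is neutral, then $L\mathcal W_P\subset\mathcal W_P$.*

*Proof.* Let $e$ be a generator, and write $Ye=fe$. Since $wY$ and $w_-Y^{-1}$ preserve $\mathcal W_P$, both $wf$ and $w/f$ lie in $\hat{\mathcal R}$. This ring is factorial and $w$ is prime in it. So $f$ is a unit times a power of $w$, and reduction modulo $h$ identifies the exponent.

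Let $P$ be neutral, so that $f$ is a unit. Write $Le=Re$ with $R\in\beta^{-1}\hat{\mathcal R}$. The relation $YL=LY$ gives $R(qX)f=\sigma(f)R(X)$. The primes $\beta(X)$ and $\beta(qX)$ are not associates. Hence $R$ has no pole. ∎

## 5. Proof of Theorem C

Let $K$ be the numerator closure of $T_1+\dots+T_k$, with fractions $p_i/d_i$. We add two zero tangles to the list for convenience. Put $e=\sum p_i/d_i$. The determinant $|e|\prod d_i$ of a knot is odd, so
$$e\ne0.$$

We use the blackboard framing. A change of framing multiplies the roots of $\bar P_K$ and the longitude eigenvalues by the same power of $M$, up to sign.

### 5.1. The summation map

Put $\mathcal N=\mathcal W_1\otimes_{\mathcal R}\dots\otimes_{\mathcal R}\mathcal W_k$, with $Y$, $L$ and $\iota$ acting diagonally. Modulo $h$, it is the coordinate ring of the fiber product $C$ of the curves $C_{T_i}$ over $X$. On $C$ we have $\bar Y=\prod\bar Y_i$ and $\bar L=\prod\bar L_i$.

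Evaluate a tensor by multiplying the values of its factors, and define $\Phi:\mathcal N\to\mathcal G$ by
$$\Phi(F)(N)=\sum_{|j|<N}\operatorname{sgn}(j)\,F(N,j).$$
The numerator closure is a quantum trace, with weights $[2j]$. Thus $\Phi(X)=\pm(q^{1/2}-q^{-1/2})J_K$.

Let $I^+\subset\mathcal N$ be the submodule of elements vanishing at $j=-\frac12$ and $j=N-\frac12$. Let $I^-=\iota I^+$. Then $w\mathcal N\subset I^+$ and $w_-\mathcal N\subset I^-$. Also, $I^+$ contains every tensor with a factor in $wY\mathcal W_i$ or in $G_+\mathcal V_i$.

The map $\Phi$ satisfies four rules.

* **(R1)** $\Phi\iota=-\Phi$.
* **(R2)** $\Phi(YF)=\Phi(F)$ if $F\in I^-$ and $YF\in I^+$.
* **(R3)** $\Phi(LF)=L\Phi(F)$ if $F\in\sigma^{-1}(\beta)^k\mathcal N$.
* **(R4)** $\Phi(LYF)=L\Phi(F)$ if $F\in\mathcal N$ vanishes at $j=\frac12,\,-N+\frac12,\,-N+\frac32$, and $LYF\in(\tilde X-1)\mathcal N$.

Each follows by reindexing the sum. For (R2), we have $(YF)(N,j)=F(N,j+1)$ wherever $w\ne0$, and the remaining terms vanish by hypothesis. For (R3), $\sigma^{-1}(\beta)$ vanishes at $j=\pm(N-\frac12)$. For (R4), we have $(LYF)(N,j)=F(N+1,j+1)$ for all $|j|<N$ other than $j=-\frac12$, because $\beta\,\sigma(w)$ has no other zero in this range.

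### 5.2. The sum is supported at finitely many points

The operator $S=(Y-1)w_-^k$ preserves $\mathcal N$, and $\Phi S=0$ by (R2).

By Lemma 4.1, $Y$ shifts degree by exactly $e$ and is bijective on leading terms. Since $e\ne0$, the operator $Y-1$ is also bijective on leading terms, and so is $S$. Conjugating by $\iota$ gives the same conclusion at $X=0$.

The operator $S$ changes powers of $X$ by bounded amounts. So, modulo $S\mathcal N$, we can remove first all sufficiently high powers of $X$ and then all sufficiently low ones. Thus $\Phi(\mathcal N)$ is finitely generated over $\mathcal O_0$. Let $\Lambda$ be its $\mathcal O$-span in $\Bbbk((h))\otimes_{\mathbb K}\mathcal G$. This is a free $\mathcal O$-module of finite rank.

The same leading terms show that $\Delta(X)=\det\bar S$ is nonzero. Lift the adjugate of $\bar S$ to an $\mathcal R$-linear map $U$, and write $SU=\Delta-hB$. Modulo any power of $h$, $B$ is a differential operator in $X$. Induction on $r$, using
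$$\Delta^nF=SU(\Delta^{n-1}F)+hB(\Delta^{n-1}F),$$
shows that for each $r$ we have $\Delta^n\mathcal N\subset S\mathcal N+h^r\mathcal N$ when $n$ is large.

So $\Phi$ extends continuously to the $(h,\Delta)$-adic completion of $\mathcal O\otimes\mathcal N$. By §4.4, this completion is the finite direct sum of the modules
$$\mathcal N_P=\bigotimes_i\mathcal W_{i,P_i},\qquad P=(P_1,\dots,P_k)\in C,\quad\Delta(P)=0.$$
Put $\Lambda_P=\Phi(\mathcal N_P)$. Then $\Lambda=\sum_P\Lambda_P$.

The rules (R1)–(R4) remain valid when the submodules in their hypotheses are replaced by their completions. Indeed, the domain of each rule is an intersection of finitely generated $\mathcal R$-modules. Such intersections commute with completion by flatness, and the identities extend by continuity.

We use two observations repeatedly.

**Vanishing.** If $\Phi$ kills a set of elements spanning $\mathcal N_P/h\mathcal N_P$, then $\Lambda_P=h\Lambda_P$, so $\Lambda_P=0$.

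**Gluing.** Suppose representations of the tangle groups satisfy $(a_i',b_i')=(a_{i+1},b_{i+1})$ cyclically. By the Wirtinger presentation, they define a representation of the knot group. We have $\prod\kappa_i=\operatorname{tr}(\Theta_k\cdots\Theta_1)$. Up to sign, this is the trace of the longitude composed with the projection onto the $M$-eigenline of $\mu^{-1}$. Thus $\prod\kappa_i$ is peripheral. If $X\ne M^{\pm2}$, the determinants in (7) cancel, and $\prod\bar L_i$ is peripheral.

### 5.3. The local pieces

**Proposition 5.1.** *If $\Lambda_P\ne0$, then $L\Lambda_P\subset\Lambda_P$, and $L$ has a single eigenvalue on $\Lambda_P/h\Lambda_P$. This eigenvalue is peripheral.*

*Proof.* Let $X_0$ be the value of $X$ at $P$.

If $X_0\ne M^{\pm2}$, then $\beta$ is a unit, so $L\Phi=\Phi L$ on $\mathcal N_P$ by (R3). The surjection $\mathcal N_P/h\mathcal N_P\to\Lambda_P/h\Lambda_P$ kills a power of the maximal ideal, by continuity. Hence the only eigenvalue is $\bar L(P)$. In Cases 1–3 it therefore suffices to glue representations with the characters $P_i$.

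**Case 1: $X_0\ne\pm1,M^{\pm2}$.** Here $w$ and $w_-$ are units, so $\Phi$ kills $(Y-1)\mathcal N_P$. Since $\Lambda_P\neq0$, this forces $\prod\bar Y_i(P_i)=1$. By (8), representations in the form (5) can be glued cyclically after diagonal conjugations.

**A relation at $X_0=\pm1$.** At these points $\iota$ acts on $\mathcal N_P$. The even part is spanned by products of elements of the $\mathcal V_{i,P_i}$, and $\Phi$ kills it by (R1). The odd part is $X-X^{-1}$ times the even part.

Call an index $i$ *regular* if $Y\mathcal W_{i,P_i}=\mathcal W_{i,P_i}$. Suppose that all indices other than two distinct ones, $r$ and $s$, are regular. Put
$$\bar Y_*=\prod_{i\ne r}\bar Y_i,\qquad D_*=\Omega(\bar Y_*+\bar Y_*^{-1}-2).$$
We claim that $D_*$ is a regular function at $P$ and that
$$D_r(P)=D_*(P).\tag{9}$$

The proof is a Christoffel–Darboux argument. Take $f\in\mathcal V_{r,P_r}$, and let $f'$ be a product of elements of the other $\mathcal V_{i,P_i}$. Put
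$$W_\pm=(G_\pm f)f'-f\,G_\pm f'.$$
Apply the rule $G_+(f_1f_2)=(G_+f_1)(Yf_2)+f_1G_+f_2$ repeatedly, with $f_2$ a regular factor. It shows that $W_+$ lies in the completion of $I^+$. Hence $W_-=-\iota W_+$ lies in the completion of $I^-$.

Direct calculation gives $YW_-=-W_+$. So $\Phi(W_++W_-)=0$ by (R2). Modulo $h$,
$$W_++W_-\equiv(X-X^{-1})(D_r-D_*)ff'.$$
Taking $f=f'=1$ shows that $D_*$ is regular at $P$. If (9) failed, these elements would span the odd part modulo $h$, giving $\Lambda_P=0$. This proves the claim.

**Case 2: $X_0=-1$.** Again $w$ and $w_-$ are units, so every index is regular. Taking $T_r$ to be a zero tangle in (9) gives $D_*(P)=0$.

Choose a formal arc in $C$ through $P$ on which $X$ is not constant. Choose representations of the tangle groups along it, over a power series ring. The pairs $(a_i,b_i)$ and $(a'_i,b'_i)$ are irreducible at $P$ and have the same traces. So we can conjugate over that ring to arrange $(a_i',b_i')=(a_{i+1},b_{i+1})$ for $i<k$.

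By (5) and (8), $D_*=2-\operatorname{tr}(a_1^{-1}a_k')$ at the generic point of the arc. Hence this also holds at $P$.

At $P$, write $(a_k',b_k')=E(a_1,b_1)E^{-1}$ with $E\in SL_2(\Bbbk)$. Then $E$ commutes with $g=a_1b_1$. The commutator of $a_1$ and $E$ has trace $2$, so they share an eigenvector. If $E\ne\pm I$, that vector is also an eigenvector of $g$, which contradicts irreducibility. Thus $E=\pm I$, and the representations glue.

**Case 3: $X_0=1$.** Here $\Omega=(m^2-4)/4\ne0$. By (6), $\bar Y_i$ tends to some $c_i\in\Bbbk^*$ along a branch of $C_{T_i}$ through $P_i$. Reflecting the branch replaces $c_i$ by $c_i^{-1}$. The matrices (5), with $u=1$, converge to a representation with $g=I$ and $u'/u=c_i$.

If $c_i=\pm1$, this representation is abelian. Then $i$ is regular by Lemmas 4.2(a) and 4.3.

Suppose that at most two of the $c_i$ differ from $\pm1$. Then (9) applies and gives $c_r^{\pm1}=\prod_{i\ne r}c_i$. After reflecting one branch if necessary, $\prod c_i=1$. The representations glue as in Case 1.

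Suppose that at least three of the $c_i$ differ from $\pm1$. Write
$$a_i=\tfrac m2I+\sqrt\Omega\,n_i,\qquad a_i'=\tfrac m2I+\sqrt\Omega\,n_i'.$$
Then $n_i,n_i'$ are unit vectors in $\mathfrak{sl}_2(\Bbbk)$ for the form $\frac12\operatorname{tr}(nn')$. Their inner product is $(c_i+c_i^{-1})/2$. If $c_i=\pm1$, then $n_i'=c_in_i$. Otherwise the inner product determines the pair up to conjugacy.

After absorbing the signs, we need a closed polygon of at least three unit vectors with prescribed consecutive inner products, all different from $\pm1$. Triangulate the polygon and assign inner product $0$ to the diagonals. Each triangle exists, because every symmetric $3\times3$ matrix over $\Bbbk$ is a Gram matrix in $\Bbbk^3$. Adjacent triangles can be matched by conjugation. Since $b_i=a_i^{-1}$ and $b_i'=(a_i')^{-1}$, this polygon glues the representations.

**Case 4: $X_0=M^{\pm2}$.** By (R1) we may assume $X_0=M^2$. By Lemmas 4.2 and 4.3, each $\mathcal W_{i,P_i}$ has rank one, and
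$$Y\mathcal N_P=w^\epsilon\mathcal N_P,\qquad\epsilon=\sum\epsilon_i.$$
The completion of $I^-$ contains $\mathcal N_P$, since $(q^{j-1/2}-1)(q^{j+N-1/2}-1)$ is a unit at $X_0$.

Suppose that not all $\epsilon_i$ vanish. If $\epsilon>0$, then $Y\mathcal N_P\subset w\mathcal N_P$, which lies in the completion of $I^+$. If $\epsilon\le0$, then some $\epsilon_i=-1$. For this index $wY$ maps onto $\mathcal W_{i,P_i}$, so the completion of $I^+$ contains all of $\mathcal N_P$.

By (R2), $\Phi$ therefore kills $(Y-1)\mathcal N_P$ if $\epsilon\ge0$, and it kills $(1-Y^{-1})\mathcal N_P$ if $\epsilon<0$. Modulo $h$, the operator in question is multiplication by a unit. This is clear for $\epsilon\ne0$. For $\epsilon=0$, Lemma 4.2 gives
$$\bar Y(P)=\prod\eta_i=c\,\bigl(1+e\nu+o(\nu)\bigr),\qquad c\in\mathbb C^*,$$
which differs from $1$ because $e\ne0$. So $\Lambda_P=0$, a contradiction.

Hence every $P_i$ is neutral. By Lemma 4.3, $LY$ preserves $\mathcal N_P$. The vanishing conditions in (R4) can be imposed by factors that are units at $X=M^2$. So $L\Phi=\Phi LY$ on $\mathcal N_P$.

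As before, the only eigenvalue is $(\bar L\bar Y)(P)$. By (8), it equals $\pm\prod_i\kappa_{i,\rm ab}$. The diagonal representations of the tangle groups glue, so this value is peripheral. ∎

### 5.4. Conclusion

By Proposition 5.1, $L\Lambda\subset\Lambda$, and every eigenvalue of $L$ on $\Lambda/h\Lambda$ is peripheral.

Let $V$ be the $\Bbbk((h))$-span of the sequences $L^iJ_K$. By Theorem B, their $\mathcal O$-span is an $L$-stable lattice in $V$. On its reduction modulo $h$, $L$ has characteristic polynomial $\bar P_K$.

The intersection $V\cap\Lambda$ is another $L$-stable lattice in $V$. The reductions of two stable lattices have the same composition factors, and hence the same characteristic polynomial. Finally, $V\cap\Lambda$ is saturated in $\Lambda$, so its reduction embeds in $\Lambda/h\Lambda$. Every root of $\bar P_K$ is therefore peripheral. This proves Theorem C and completes the proof of Theorem A. ∎
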